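\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\epsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\numberwithin{equation}{section}

\title{Dehn twists and finite quotients \\ of symplectic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the compactly supported symplectic mapping class group of a Weinstein domain need not be residually finite or linear. We find two Dehn twists which generate a free group, but which commute in every finite quotient and every finite dimensional representation. The proof constructs a Weinstein domain around a branched Lagrangian which carries arbitrarily large configurations of spheres. We also show that the Milnor fibre of any isolated hypersurface singularity of large multiplicity, in at least eight variables, has such a pair of twists.
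\end{abstract}

\tableofcontents

\section{Introduction}

For a Liouville domain $M$, let $\Gamma(M)$ be the group of isotopy classes of symplectomorphisms supported in its interior. Each framed Lagrangian sphere $L\subset M$ gives a Dehn twist $\tau_L\in\Gamma(M)$. One would like to know how much of the theory of mapping class groups of surfaces holds for $\Gamma(M)$, and for its subgroup generated by Dehn twists. For two twists, the analogy is very close. Write $hf(L,L')$ for the dimension of Floer cohomology over $\Z_2$. The following extends a result of Ishida \cite{Ishida} for surfaces.

\begin{thm*}[Keating \cite{Keating}]
Let $L$ and $L'$ be Lagrangian spheres in a Liouville domain $M$ of dimension at least four. If $hf(L,L')\geq 2$ and the spheres are not quasi-isomorphic in the Fukaya category, then $\tau_L$ and $\tau_{L'}$ generate a free subgroup of rank two in $\Gamma(M)$. This subgroup acts faithfully on the cohomological Fukaya category.
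\end{thm*}

Much less is known about the group as a whole. Mapping class groups of surfaces are finitely presented and residually finite \cite{Grossman}; Smith's survey \cite[Section 2]{Smith} discusses the corresponding symplectic questions. Keating and Smith showed that finite generation can fail \cite{KeatingSmith}. In the best understood examples, the four-dimensional $(A_m)$ Milnor fibres, one gets braid groups \cite{KhovanovSeidel,Evans,Wu}, which are residually finite and linear. Our main result is that both of these properties can fail.

\begin{thm}\label{th:main}
For each $n\geq 7$ there is a Weinstein domain $M^{2n}$ containing Lagrangian spheres $L$ and $L'$ such that:
\begin{enumerate}
\item $\tau_L$ and $\tau_{L'}$ generate a free subgroup of rank two in $\Gamma(M)$;
\item their images commute under every homomorphism from $\Gamma(M)$, or from its subgroup generated by Dehn twists, to a finite group or to $GL_d(\mathbb F)$, for any $d$ and any field $\mathbb F$.
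\end{enumerate}
In particular, $\Gamma(M)$ is neither residually finite nor linear. The same holds for every Liouville domain of dimension $2n$ into which a rescaling of $M$ embeds symplectically.
\end{thm}

The free group acts faithfully on the Fukaya category, so the image of $\Gamma(M)$ in its automorphism group is not residually finite either. Smooth mapping class groups of closed simply connected high-dimensional manifolds can also fail to be residually finite \cite{KRW}, but by Sullivan's theorem \cite{Sullivan} only a finite subgroup is invisible in all finite quotients. Here a free group of infinite rank is invisible.

Theorem \ref{th:main} follows from a statement about intersections.

\begin{thm}\label{th:pattern}
The spheres $L,L'\subset M$ can be chosen so that $hf(L,L')=2$, they are not quasi-isomorphic, and the following holds. For every $N$, there are products of Dehn twists and their inverses $\phi_1,\ldots,\phi_N$ such that $\phi_i(L)$ and $\phi_j(L')$ are Hamiltonian isotopic to disjoint spheres whenever $i\neq j$.
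\end{thm}

The point is that $M$ does not depend on $N$. Patterns of commuting elements are a familiar obstruction to linearity. Koberda \cite{Koberda} has recently shown that curves on a fixed surface give no such obstruction, so Theorem \ref{th:pattern} has no two-dimensional analogue.

Although $M$ is built by hand, it embeds in familiar manifolds.

\begin{thm}\label{th:milnor}
For each $n\geq7$ there is a $d$ such that the conclusions of Theorem \ref{th:main} hold for the Milnor fibre of every isolated hypersurface singularity in $\C^{n+1}$ of multiplicity greater than $d$.
\end{thm}

\begin{rmk}
As $N$ grows, the $\phi_i$ involve more and more twists. We do not know whether $\Gamma(M)$ has a \emph{finitely generated} subgroup which is not residually finite, nor what happens for $2\leq n\leq 6$.
\end{rmk}

\section{Outline}

Section \ref{sec:sheets} introduces a sequence of spheres. Up to one surgery, the $i$th is the product of $S^{n-2}$ with the double of a triangle of size $20i$. Each carries two explicit functions, of types $A$ and $C$. Lattice translations identify large pieces of these spheres with each other. The functions are designed so that, with one exception, the piece of doubled triangle on which two of them agree is a product cobordism, in a sense determined by signs along its boundary (Lemma \ref{th:shape}).

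In section \ref{sec:domain} we glue the graphs of the differentials of these functions along those pieces. The result is a compact branched Lagrangian $B$. We show that it is the skeleton of a Weinstein domain, and obtain $M$ by attaching two handles.

At this stage the spheres are immersed, and overlap along open sets. Section \ref{sec:perturb} separates them. A first perturbation shrinks each overlap to a surface, and puts different overlaps in different places on $S^{n-2}$. A second perturbation can then treat these surfaces independently, and removes the product cobordisms. This gives embedded spheres $A_i$ and $C_j$ which meet only for $i=j$.

Section \ref{sec:conclusion} uses the two handles to move each pair $(A_i,C_i)$ to a fixed pair $(L,L')$, and concludes the proofs of Theorems \ref{th:main} and \ref{th:pattern}. Section \ref{sec:examples} treats Milnor fibres.

Branched Lagrangians were used as higher-dimensional train tracks by Lee \cite{Lee}. Building a compact branched manifold from finitely many local patterns is standard for tilings \cite{AndersonPutnam}. Separating the sheets of an immersed Lagrangian by their momenta is also a step in \cite{OpenAI}, by a different mechanism.

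\section{A sequence of spheres: preliminaries}\label{sec:sheets}

\subsection{Definitions and notation}

Let $\N=\{0,1,2,\ldots\}$. Fix a smooth function $\psi$ which vanishes on $[0,\infty)$, with $\psi''>0$ on $(-\infty,0)$ and $\psi(-1)=1$. For $i\geq1$, set
\[
\Sigma_i=\Big\{x=(\ell,z)\in\R^3\times\R \ \Big|\ \ell_1+\ell_2+\ell_3=20i,\ \ z^2+\sum_{a=1}^3\psi(\ell_a)=1\Big\}.
\]
This is a smooth convex surface. It has a flat triangular top and bottom, where $z=\pm1$ and all $\ell_a\geq0$, joined across three folds $\ell_a=-1$. The functions
\[
r=\ell_1+\ell_2,\qquad r'=\ell_2+\ell_3
\]
each have a unique minimum, which is non-degenerate and has value in $(-2,-1)$.

Write points of $\R^{n-1}=\R^4\times\C\times\R^{n-7}$ as $\xi=(\xi_0,\xi_1,\xi_2,\xi_3,\zeta,\ldots)$. Fix a smooth function $w$ with $w(-1)=0$, $w'>0$ on $(-\infty,-\frac12)$, and $w=1$ on $[-\frac12,\infty)$. Define
\[
S_i=\{q=(x,\xi)\in\Sigma_i\times\R^{n-1}\mid |\xi|^2=w(r')\}.
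\]
As $\{r'\geq-1\}$ is a disc, $S_i$ is a standard $n$-sphere. Over $\{r'\geq-\frac12\}$ it is a product with the unit sphere $S^{n-2}$. We take two copies $S_i^A$ and $S_i^C$, and call them \emph{sheets}.

A \emph{profile} is a $C^2$ function $\rho$ with $\rho=0$ on $(-\infty,0]$ and $\rho'>0$ on $(0,\infty)$. Given a profile, each sheet carries a function
\[
F=\sum\rho(s)\,b.
\]
The sum is over the following \emph{terms} $(s,b)$. A term \emph{carried by a disc} has $s=(\text{radius})^2-(\text{distance to the centre})^2$ near the disc, and is zero away from it.

\begin{itemize}
\item \emph{Sides.} For $a=1,2,3$, there is a term $(5-\ell_a,\,\xi_a)$.
\item \emph{Top sites.} These are the points with $z=1$ and $\ell_1,\ell_2\in5+20\N$; thus $\ell_3\in10+20\N$. In the coordinates $(\ell_1,\ell_2)$, draw a large disc of radius $2$ about the site, and two small discs of radius $\frac12$ about its translates by $(1,0)$ and $(0,1)$. If exactly one of $\ell_1,\ell_2$ equals $5$ at the site, the large disc carries a term with $b=\xi_3$. If $\ell_1=5$ at the site, the small discs carry terms with $b=1$ and $b=-1$ respectively.
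\item \emph{Bottom sites.} The same, with $z=-1$ and the indices $2$ and $3$ exchanged.
\item \emph{Fold sites.} These are the points with $\ell_1=-1$ and $\ell_2\in5+20\N$. In the coordinates $(\ell_2,z)$, draw two small discs of radius $\frac14$ about the translates of the site by $(0,\pm\frac12)$. If $\ell_2=5$ at the site, they carry terms with $b=\pm1$.
\item \emph{On sheets of type $C$ only,} there are two \emph{hole} terms $(-r,1)$ and $(-r',1)$, and a \emph{southern} term $(-\frac12-\xi_0,\,1)$.
\end{itemize}

The \emph{walls} of $\Sigma_i$ are the curves $\ell_a\in5+20\N$, the boundaries of all the discs (whether or not they carry a term), and the circles $r=0$ and $r'=0$. They cross transversely, with no triple points. Give the curves $\ell_a\in5+20\N$ the label $a$, the large circles on the top the label $3$, and those on the bottom the label $2$. Walls with the same label are disjoint.

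\subsection{Comparing two sheets}\label{sec:compare}

Take sheets $S$ and $S'$ over $\Sigma_i$ and $\Sigma_j$, and $u\in20\Z^3$ with $u_1+u_2+u_3=20(j-i)$. The sheets are understood to be part of the datum $u$. Write $q+u$ for the result of adding $u$ to $\ell$. Set
\[
J=\{a\mid u_a\neq0\},\qquad \mu_a=5+\max(0,-u_a),\qquad P_u=\{x\in\Sigma_i\mid \ell_a\geq\mu_a\text{ for }a\in J\}.
\]
Translation by $u$ identifies the part of $S$ where $\ell_a>\mu_a-1$ for all $a\in J$ with an open subset of $S'$, preserving the walls. There we can form
\[
f_u(q)=F_S(q)-F_{S'}(q+u).
\]
Call a term of either sheet \emph{unmatched} if it does not cancel in this difference. For instance, each $a\in J$ gives an unmatched side term with $s=\mu_a-\ell_a$.

Let $Q_u\subset P_u$ be the set where $s\leq0$ for all unmatched terms other than the southern one. It is a compact surface with corners. Call an edge of it \emph{falling} if the corresponding term appears in $f_u$ as $-\rho(s)$, and \emph{rising} if it appears as $\rho(s)$ or $\pm\rho(s)\xi_a$. We need to understand two cases:
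\begin{itemize}
\item[(a)] $S=S'$ and $u\neq0$;
\item[(b)] $S$ has type $A$ and $S'$ has type $C$.
\end{itemize}

\begin{lem}\label{th:shape}
In cases (a) and (b), if $u\neq0$, each component of $Q_u$ is either a disc with exactly one falling edge, which is an arc, or an annulus with one rising and one falling boundary component. In case (b), $Q_0$ is an annulus with falling boundary.
\end{lem}

\begin{proof}
A disc which meets $P_u$ belongs to a site in $P_u$. Say that this site is \emph{on side $a$} if $a\in J$ and $\ell_a=\mu_a$ there. This happens precisely when the condition `$\ell_a=5$' holds at the site on just one of the two sheets.

Consider a top site. If it is on neither side $1$ nor side $2$, its terms cancel. If it is on exactly one of them, the large disc is unmatched. This removes from $P_u$ a half-disc with a rising edge, which contains whatever the small discs remove. If it is on both, the large disc cancels, and the small discs are unmatched. They remove two half-discs, one with a rising edge and one with a falling edge. Bottom sites are similar. A fold site removes two such half-discs if it is on side $2$, and nothing otherwise. All these half-discs are disjoint, so removing them does not change the topology.

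If $|J|=3$, then $P_u$ is empty or consists of two triangles. If $|J|=2$, it is empty or consists of two triangles joined across a fold. In both cases, the congruences modulo $20$ put its corners on the flat faces. If $|J|=1$, it is a disc. For non-empty $P_u$, the falling edges come from the following places.
\[
\begin{array}{c|l}
J&\text{source of falling edges}\\\hline
\{1,2,3\}&\text{the top site on sides }1,2\text{, and the bottom site on sides }1,3\\
\{1,2\}&\text{the top site on sides }1,2\\
\{1,3\}&\text{the bottom site on sides }1,3\\
\{2,3\},\ \{2\}&\text{the fold site on side }2\\
\{3\}&\text{the hole }r<0\\
\{1\}&\text{the hole }r'<0\\
\emptyset&\text{both holes}
\end{array}
\]
In case (a) the entries of $u$ sum to zero, so $|J|\geq2$. The last three rows therefore occur only in case (b), where the holes are indeed unmatched. In the other rows the holes miss $P_u$.
\end{proof}

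\begin{lem}\label{th:g}
In cases (a) and (b), there is a smooth function $g_u$ near $Q_u$ with the following property. At each $x\in Q_u$ there is a tangent vector $\nu$ such that $dg_u(\nu)>0$, with $ds(\nu)>0$ for rising edges through $x$ and $ds(\nu)<0$ for falling ones. The only exception is the circle $\{r=1\}\subset Q_0$, and $g_0=-(r-1)^2$ for $0\leq r\leq3$.
\end{lem}

\begin{proof}
For $u\neq0$, each component is diffeomorphic to a region $\{0\leq y\leq h(t)\}$, where $t$ ranges over an interval or a circle, $h$ is piecewise smooth, and $y=0$ is the falling edge. Take $g_u=y$ and $\nu=\partial_y$. For $u=0$, extend the given function so that it decreases, without critical points, towards $r'=0$.
\end{proof}

Fix $\eta\in(0,\frac18)$, to be decreased once more in section \ref{sec:field}. Let $U_u\subset S$ be the open set on which all unmatched terms, including the southern one, have $s<\eta$. Up to translation there are finitely many local configurations of walls. We can therefore choose $\eta$, independently of $u$, so that at any point of $\overline U_u$ the non-zero unmatched terms have linearly independent differentials $ds$, and no two of them involve the same $\xi_a$.

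The next computation is used twice, so we include a perturbation. Fix $\theta\in\R^3$ such that $\theta_1,\theta_2,\theta_3,\pi$ are rationally independent, and put
\[
v(x)=e^{\sqrt{-1}\langle\theta,\ell\rangle}\in\C,\qquad v_u(x)=v(x)-v(x+u).
\]
The norm $|v_u|\leq2$ is constant, and is non-zero for $u\neq0$. For $\e\geq0$ and $\beta\in\R$, set
\begin{equation}\label{eq:fe}
f_{u,\e}=f_u+\e\big(\beta\xi_0+\langle v_u,\zeta\rangle\big),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the real inner product.

\begin{lem}\label{th:critical}
Suppose that the derivative of $f_{u,\e}$ along $S^{n-2}$ vanishes at $(x,\xi)\in\overline U_u$, where $r'>-\frac12$. Write the Euclidean gradient in $\xi$ as $\kappa\xi$. Then
\begin{equation}\label{eq:dx}
d_xf_{u,\e}=\sum_{b=\pm1}\pm\rho'(s)\,ds+\frac1\kappa\sum_{b=\xi_a}\rho(s)\rho'(s)\,ds.
\end{equation}
The sums are over the non-zero unmatched terms other than the southern one, the signs are those in $f_u$, and the second sum is absent if $\kappa=0$. Consequently, every critical point of $f_{u,\e}$ in $\overline U_u$ lies over $Q_u$.
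\end{lem}

\begin{proof}
A non-zero term $\pm\rho(s)\xi_a$ gives $\kappa\xi_a=\pm\rho(s)$, which accounts for the second sum. Also $\kappa\zeta=\e v_u$. As $|v_u|$ is constant, it follows that $\e\langle dv_u,\zeta\rangle=0$. Finally, if $x\notin Q_u$, then $x$ is close to a wall, so $r'>-\frac12$, and \eqref{eq:dx} is a non-trivial combination of independent covectors.
\end{proof}

\section{A Weinstein domain with branched skeleton}\label{sec:domain}

\subsection{A vector field on the sheets}\label{sec:field}

Set $R=r+8(1-\xi_0)$. The sets $\{R\leq2\}$ and $\{R\leq3\}$ are discs in $S_i$, since $R$ has a single critical point there, a non-degenerate minimum. They lie in $\{r\leq3,\ \xi_0>0\}$.

The \emph{walls of $S_i$} are the preimages of the walls of $\Sigma_i$, and the hypersurfaces
\[
\xi_1=0,\quad \xi_2=0,\quad \xi_3=0,\quad \xi_0=-\tfrac12,\quad R=2,\quad R=3.
\]
They have normal crossings. Each has an evident defining function $s$, which we take to be the one in section \ref{sec:sheets}, or a translate of it, whenever there is one. Call a collection of vector fields on the $S_i$ \emph{invariant} if it is preserved, near each closed stratum of the walls, by every lattice translation which identifies a neighbourhood of that stratum, with its walls, with a neighbourhood of another.

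\begin{lem}
There is an invariant Morse--Smale vector field $V_0$ without closed orbits, such that $V_0s=s$ near each wall $\{s=0\}$.
\end{lem}

\begin{proof}
Up to these translations there are finitely many strata. They are bounded, so none is preserved by a non-zero translation. It is therefore enough to make one choice for each class of strata, in order of increasing dimension. Use compatible tubular neighbourhoods whose normal coordinates are the functions $s$. Near each stratum, take the sum of $\sum s\,\partial_s$ and a vector field along the stratum. The latter is already prescribed near the frontier of the stratum, where it points inwards. Extend it as a generic gradient-like vector field.
\end{proof}

Similarly, for $a=1,2,3$, choose an invariant vector field $E_a$ on the $\Sigma_i$, supported near the walls labelled $a$, with $E_as=s$ near those walls and $E_as=0$ near all other walls of $\Sigma_i$. Lift it to $S_i$ with $E_a\xi=0$. It vanishes near $\{R\leq3\}$. Now decrease $\eta$ so that these identities, and those for $V_0$, hold for $|s|\leq\eta$, and so that all the fields are preserved by translation on each $U_u$.

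The functions $c_a=(V_0\xi_a)/\xi_a$ are smooth. For a large integer $K$, set
\[
V=\frac1K\Big(V_0-\frac1K\sum_{a=1}^3c_aE_a\Big),\qquad\rho(s)=\max(s,0)^K.
\]
The field $V$ is tangent to the walls, and every term satisfies
\begin{equation}\label{eq:homogeneous}
V\big(\rho(s)b\big)=\rho(s)b\qquad\text{wherever }s\leq\eta.
\end{equation}
Indeed, near the wall of a term with $b=\pm1$ we have $KVs=s$. Near that of a term with $b=\xi_a$, we have $KVs=(1-c_a/K)s$ and $KV\xi_a=c_a\xi_a$.

We fix $K$ so large that two further conditions hold on $S_1,\ldots,S_6$. First, $V$ is Morse--Smale without closed orbits; this follows from structural stability, as $KV\to V_0$. Second, its cotangent lift $\widetilde V$ satisfies $\big|\widetilde V|p|^2\big|\leq|p|^2$.

\subsection{Gluing the sheets}

Declare $q\sim q+u$ whenever $q\in U_u$, for all pairs of sheets and all $u$. Equivalently, the terms with $s\geq\eta$ at the two points correspond under the translation. This is an equivalence relation. The quotient $\BB$ of the union of all the sheets is a smooth manifold, though not a Hausdorff one. The field $V$ descends to $\BB$. By \eqref{eq:homogeneous}, the function $H=F-VF$ is smooth and descends too.

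Let $B\subset T^\ast\BB$ be the union of the images of the graphs of $dF$.

\begin{lem}
$B$ is the image of the twelve sheets with $i\leq6$. It has a Hausdorff open neighbourhood in $T^\ast\BB$.
\end{lem}

\begin{proof}
If $\ell_a>40$ at some point, subtracting $20$ from $\ell_a$ gives an equivalent point with the same germ of $F$. This proves the first claim. In particular, $B$ is compact.

Suppose that two distinct points of $B$ have no disjoint neighbourhoods. They must then be represented by $dF(q)$ and $dF(q+u)$, with $q\in\overline U_u\setminus U_u$ and $df_u(q)=0$. By Lemma \ref{th:critical}, $q$ lies over $Q_u$. Thus the only non-zero unmatched term is the southern one, and $\xi_0=-\frac12-\eta$. But this term has non-zero differential there, a contradiction.

The diagonal of $T^\ast\BB\times T^\ast\BB$ is locally closed, so the pairs of distinct inseparable points form a closed set. This set misses $B\times B$. By compactness, it misses $O\times O$ for some open $O\supset B$.
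\end{proof}

Equip $T^\ast\BB$ with the Liouville form
\[
\lambda=p\,dq-d\big(p(V)\big)-dH.
\]

\begin{prop}\label{th:W}
$B$ is the skeleton of a Weinstein domain $(W,\lambda)$, whose tangent bundle is stably trivial as a complex vector bundle.
\end{prop}

\begin{proof}
On the cotangent bundle of a sheet, put $p'=p-dF$. Then $\lambda=p'dq-d(p'(V))$, so the Liouville field in the coordinates $(q,p')$ is
\[
Z=p'\partial_{p'}+\widetilde V.
\]
On the twelve sheets, $Z|p'|^2\geq|p'|^2$. Consider the union of the images of their small disc bundles $\{|p'|\leq c\}$. This is a neighbourhood of $B$ inside $O$, which the backward flow preserves and contracts to $B$. A sublevel set of a smooth Lyapunov function for $B$ \cite{Wilson} is then a Liouville domain $W$ with skeleton $B$.

The zeros of $Z$ are those of $V$. They are finite in number and hyperbolic. Every orbit in $B$ lifts to one of the twelve sheets. It therefore joins two zeros, with stable and unstable manifolds transverse along it, and the dimension of the stable manifold increases strictly. All other orbits leave $W$. So $Z$ is Morse--Smale without closed orbits, and hence is gradient-like for a Morse function having $\partial W$ as a level set \cite{Smale,Meyer}.

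Finally, $S_i$ has codimension two in an affine space $\R^{n+2}$, and its defining equations give a normal framing preserved by our translations. Thus $T\BB$ is stably trivial, and $TW$ is the pullback of its complexification.
\end{proof}

\subsection{Two handles}\label{sec:handles}

Call $\{r<\frac72\}$ the \emph{root} of a sheet. There, the first two side terms have $s>\frac12$. A point of the root can therefore only be equivalent to the corresponding point of the root of another sheet. All roots of type $A$ are identified with each other, as are all roots of type $C$. On $\{R\leq3\}$, their functions differ only by $\rho(-r)$.

Let $D\subset B$ be the disc $\{R\leq2\}$ in the root of type $A$, and $D'\subset B$ the disc $\{R\leq3\}$ in the root of type $C$. Over each of $\partial D$ and $\partial D'$, consider the Lagrangian half-conormal cylinder
\begin{equation}\label{eq:cylinder}
\{dF-t\,dR\mid t\geq0\}.
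\end{equation}
It meets $B$ only at $t=0$. Indeed, $d(\rho(-r))$ is a multiple of $dr$ which vanishes unless $r<0$, and at such points of $\partial D$ or $\partial D'$ the derivative of $R$ along $S^{n-2}$ is non-zero. As $V$ is tangent to $\partial D$ and $\partial D'$, the cylinders are invariant under $Z$. Hence each crosses $\partial W$ once, transversely.

So far $F$ is only finitely differentiable. Keeping $(W,\lambda)$ fixed, we now replace $\rho$ by a $C^2$-close \emph{smooth} profile, and redefine $F$, $B$, $D$, $D'$ and the cylinders accordingly. The new $B$ is still compact and in the interior of $W$. The cylinders still meet it only at $t=0$, and still cross $\partial W$ transversely. On each of them, $\lambda$ has the $C^1$-small primitive $F-VF-H$. Subtracting from $\lambda$ the differential of a cut-off of this function is a small Liouville homotopy, after which the cylinders are conical near $\partial W$.

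Attach Weinstein handles along their two Legendrian boundaries, parametrised as the boundaries of $D$ and $D'$. \emph{The result is $M$.} Together with the cores of the handles, the cylinders form disjoint Lagrangian discs $\Theta$ and $\Theta'$. Let $L$ and $L'$ be the Lagrangian spheres obtained by rounding the corners of $D\cup\Theta$ and $D'\cup\Theta'$.

Notice that $M\simeq W\vee L\vee L'$. As spheres are stably parallelisable, $TM$ is stably trivial.

\section{Removing double points}\label{sec:perturb}

\begin{prop}\label{th:spheres}
For every $N$, there are functions $F_i^A$ on $S_i^A$ and $F_i^C$ on $S_i^C$, for $1\leq i\leq N$, arbitrarily $C^\infty$-close to $F$, with the following properties.
\begin{enumerate}
\item The graphs of their differentials embed in $W$, as Lagrangian spheres $A_i$ and $C_i$.
\item $A_i\cap C_j=\emptyset$ for $i\neq j$, whereas $A_i$ and $C_i$ intersect cleanly along a circle.
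\item At no point of $\{R=2\}$ is $d(F_i^A-F_i^C)$ a non-negative multiple of $dR$.
\end{enumerate}
\end{prop}

\begin{proof}
For $0<\delta\ll\e\ll1$, set
\[
F_i^A=F+\e\big(2\xi_0+\langle v,\zeta\rangle\big)+\delta G_i^A,\qquad
F_i^C=F+\e\langle v,\zeta\rangle+\delta G_i^C,
\]
where the functions $G$ are chosen below. Double points of one sphere, and intersections of $A_i$ with $C_j$, are exactly the critical points in $U_u$ of the corresponding differences, in cases (a) and (b) of section \ref{sec:compare} respectively. Only finitely many $u$ occur.

\emph{First perturbation.} For $\delta=0$, the difference is the function \eqref{eq:fe}, with $\beta=0$ in case (a) and $\beta=2$ in case (b). By Lemma \ref{th:critical}, its critical points in $\overline U_u$ lie over $Q_u$. In case (a), they form the two surfaces
\[
Y_u^\pm=\{x\in Q_u,\ \zeta=\pm v_u/|v_u|\}.
\]
In case (b), the gradient in $\xi$ over $Q_u$ has $(\xi_0,\zeta)$-components $\big(2\e+\rho'(-\frac12-\xi_0),\,\e v_u\big)$, and no others. A unit vector which is a negative multiple of this has $\xi_0\leq-1/\sqrt2<-\frac12-\eta$, so does not lie in $\overline U_u$. This leaves the single surface
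\[
Y_u^0=\big\{x\in Q_u,\ (\xi_0,\zeta)=(2,v_u)\big/\sqrt{4+|v_u|^2}\big\}.
\]

On a given sheet, \emph{all these compact surfaces are pairwise disjoint}. To see this, fix $x$. The points $v(x+u)$ are distinct points of the unit circle. The vectors $v_u(x)$ are thus distinct, which separates the $Y_u^0$. As no three points of a circle are collinear, the non-zero ones are pairwise non-parallel, which separates the $Y_u^\pm$. Finally, $\xi_0=0$ on $Y_u^\pm$, whereas $\xi_0\geq1/\sqrt2$ on $Y^0_u$.

\emph{Second perturbation.} We can therefore choose $G_i^A$ and $G_i^C$ to equal $g_u(x)$ near each $Y_u^+$, and zero near each $Y_u^-$. We also require that $G_i^A=g_u(x)$ near each $Y_u^0$, and that $G_i^C=0$ on $\{\xi_0\geq\frac12\}$. Translation by $u$ takes $Y_u^\pm$ to $Y_{-u}^\mp$. Thus near $Y_u^+$ or $Y_u^0$, the perturbed difference is exactly
\[
f_{u,\e}+\delta g_u(x).
\]
For small $\delta$, all critical points are close to one of our surfaces. Exchanging the two points if necessary, we may ignore the $Y_u^-$.

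Consider a point at which the derivative along $S^{n-2}$ vanishes, close to a point $(x_0,\xi')$ of $Y_u^+$ or $Y_u^0$. There $\kappa>0$, and the only terms which can appear in \eqref{eq:dx} are those of edges through $x_0$. The derivative in $x$ is therefore
\[
\delta\,dg_u+\sum_{\text{rising}}y_s\,ds-\sum_{\text{falling}}y_s\,ds,\qquad y_s\geq0.
\]
This is positive on a local extension of the vector $\nu$ of Lemma \ref{th:g}. So there are no critical points, except when $u=0$, near the circle $\{r=1,\ \xi_0=1\}$. There the difference is $2\e\xi_0-\delta(r-1)^2$, which has this circle as a Morse--Bott critical set. This proves 1 and 2.

For 3, note that along $\{R=2\}$,
\[
f=F_i^A-F_i^C=-\rho(-r)+2\e\xi_0+\delta(G_i^A-G_i^C).
\]
Near $\xi_0=1$ we have $r$ close to $2$, so $\partial_rf=-2\delta(r-1)<0$, whereas $\partial_rR>0$. Elsewhere, differentiate along the gradient of $\xi_0$ on $S^{n-2}$. For $\delta\ll\e$, the derivative of $f$ is positive, whereas that of $R$ is negative.
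\end{proof}

\section{Conclusion of argument}\label{sec:conclusion}

Recall that Lagrangian isotopies of spheres of dimension at least two are Hamiltonian. We use the following description of the $(A_2)$ configuration.

\begin{lem}\label{th:theta}
Let $S$ be a standard Lagrangian sphere and $D\subset S$ a disc. Let $\Theta$ be a Lagrangian disc which meets $S$ only along $\partial\Theta=\partial D$, with matching standard parametrisations, and is a half-conormal there. Let $S_0$ and $T$ be roundings of $D\cup\Theta$ and $\overline{S\setminus D}\cup\Theta$. Then $hf(S,T)=1$, and one of $\tau_T^{\pm1}(S)$ is Lagrangian isotopic to $S_0$.
\end{lem}

\begin{proof}
A neighbourhood of $S\cup\Theta$ is obtained by attaching a handle to a disc bundle in $T^\ast S$, along the half-conormal of an equator. This is the $(A_2)$ Milnor fibre. The three discs are the thimbles over the legs of a tripod joining its three critical values. The spheres $S$, $S_0$ and $T$ are isotopic to the matching spheres over the sides of the surrounding triangle. Any two of those meet once, transversely, and the twist in one acts by the half-twist along its side \cite[Section 6]{KhovanovSeidel}.
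\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pattern}]
Take the spheres of Proposition \ref{th:spheres}, and fix $i$. Apply to $A_i$ and $C_i$ a small Hamiltonian isotopy which, near $D$, is fibrewise translation by $-d(F_i^A-F)$. Then $A_i$ agrees with the root of type $A$ near $D$.

Both spheres are close to $B$, so they can only meet $\Theta$ near $\partial D$, where only their roots are present. Thus $A_i\cap\Theta=\partial D$. By \eqref{eq:cylinder}, a point of $C_i\cap\Theta$ would give $d(F_i^C-F_i^A)=-t\,dR$ with $t\geq0$, contradicting part 3 of the proposition. The circle $A_i\cap C_i$ lies in the interior of $D$. Hence a rounding $T_i$ of $\overline{A_i\setminus D}\cup\Theta$ is disjoint from $C_i$. By Lemma \ref{th:theta}, up to isotopy,
\[
\tau_{T_i}^{\pm1}:(A_i,C_i)\longmapsto(L,C_i).
\]

Next, straighten $C_i$ in the same way so that it contains $D'$, and let $T_i'$ be a rounding of $\overline{C_i\setminus D'}\cup\Theta'$. Inside $W$, the set $D\cup\Theta$ lies over $\{R\leq2\}$, whereas $T_i'$ lies over the complement of $\{R\leq\frac52\}$. They use different handles. So $T_i'$ is disjoint from $L$, and up to isotopy,
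\[
\tau_{T_i'}^{\pm1}:(L,C_i)\longmapsto(L,L').
\]
Let $\phi_i$ be the inverse of the composite. Then $\phi_i(L)$ is isotopic to $A_i$, and $\phi_j(L')$ to $C_j$, and these are disjoint for $i\neq j$.

If two closed exact Lagrangians intersect cleanly along a connected manifold, their Floer cohomology over $\Z_2$ is the cohomology of that manifold \cite{Pozniak}. Thus $hf(L,L')=hf(A_1,C_1)=2$. Moreover, $hf(A_1,T_1)=1$ and $hf(C_1,T_1)=0$. So $A_1$ and $C_1$ are not quasi-isomorphic, and neither are $L$ and $L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Part 1 follows from Theorem \ref{th:pattern} and Keating's theorem. For part 2, as finite groups are linear, it is enough to consider a homomorphism to $GL_d(\mathbb F)$. Take $N=d^2+1$. Let $\alpha_i$ and $\gamma_i$ be the images of $\phi_i\tau_L\phi_i^{-1}$ and $\phi_i\tau_{L'}\phi_i^{-1}$. Twists in disjoint spheres commute, so $\alpha_j$ commutes with $\gamma_i$ for $j\neq i$.

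By our choice of $N$, some matrix $\alpha_i$ is a linear combination of the others. It then commutes with $\gamma_i$ as well. Conjugating by the image of $\phi_i^{-1}$, we see that the images of $\tau_L$ and $\tau_{L'}$ commute.

All the isotopies we used take place inside $M$, and each Floer group was determined by an intersection which is empty, or clean and connected. The argument therefore applies in any Liouville domain containing a rescaling of $M$.
\end{proof}

\section{Examples: Milnor fibres of large multiplicity}\label{sec:examples}

It remains to embed $M$ in Milnor fibres. We only use that $M$ is Weinstein, with $TM$ stably trivial.

\subsection{Background on convexity}

By a \emph{Stein function} we mean an exhausting strictly plurisubharmonic function. We use the following results.

\begin{itemize}
\item[(i)] \cite[Chapters 11 and 13]{CE}. As $n>2$, the completion of $M$ is symplectomorphic to that of a Stein manifold $X$ with a Morse Stein function having finitely many critical points. Any two Stein functions on a complex manifold give symplectomorphic completions.
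\item[(ii)] \cite[Chapters 8 and 10]{CE}. Let $\Omega$ be a regular sublevel set of a Morse Stein function with distinct critical values, and $E$ the stable disc of the next critical point. Then $\Omega\cup E$ has arbitrarily small neighbourhoods which are regular sublevel sets of Stein functions, outside which only the remaining critical points occur. In particular, $\Omega\cup E$ is convex with respect to global holomorphic functions.
\item[(iii)] \cite[Section 3.8]{Forstneric}. A smooth map which is holomorphic near $\Omega$, and has complex linear differential along $E$, can be approximated on $\Omega\cup E$, together with its differential, by holomorphic maps.
\item[(iv)] \cite[Theorem 1.4]{ArosioWold}. Let $\Lambda\subset\C^{n+1}$ be compact and polynomially convex, and $E$ a compact totally real submanifold of dimension at most $n$. After a $C^1$-small smooth perturbation of $E$ fixing $E\cap\Lambda$, the union $\Lambda\cup E$ is polynomially convex.
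\item[(v)] \cite[Corollary 2]{LowWold}. If such a union $\Lambda\cup E$ is polynomially convex and $U$ is a neighbourhood of $\Lambda$, then for all $E'$ sufficiently $C^1$-close to $E$, the polynomial hull of $\Lambda\cup E'$ lies in $U\cup E'$.
\end{itemize}

Put $Y=X\times\C$, with last coordinate $y$, and identify $X$ with $\{y=0\}$. As $Y$ has homotopy dimension at most $n$, its stably trivial tangent bundle is trivial. Fix a trivialisation. We also need:

\begin{itemize}
\item[$(\ast)$] Let $f$ be a holomorphic embedding of an open subset of $Y$ in $\C^{n+1}$, and $\Lambda$ an $\OO(Y)$-convex compact subset of its domain. If the polynomial hull of $f(\Lambda)$ lies in the image of $f$, then $f(\Lambda)$ is polynomially convex.
\end{itemize}

This follows by applying the Oka--Weil theorem, on the hull, to the functions $h\circ f^{-1}$ with $h\in\OO(Y)$. It implies that if $f(\Lambda)$ is polynomially convex, then so is the image of any $\OO(Y)$-convex compact set in a small neighbourhood of $\Lambda$.

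\subsection{Embedding $M$ in a hypersurface}

\begin{lem}\label{th:runge}
There is a Stein function $\varphi$ on $X$, with a regular sublevel set $\Omega$ containing all its critical points, and a holomorphic embedding $f$ of a neighbourhood of $\Omega$ in $Y$ into $\C^{n+1}$, such that $f(\Omega)$ is polynomially convex.
\end{lem}

\begin{proof}
We cross one critical point at a time, starting from the empty set. Suppose that $f$ is defined near $\Omega=\{\varphi\leq c\}$, that $f(\Omega)$ is polynomially convex, and that $df$ is homotopic to our trivialisation. Let $E$ be the next stable disc. For a large constant $m$, put
\[
Y_t=\{\varphi+m|y|^2\leq c+t\},
\]
and fix small $0<t_1<t_2<t_3$. By $(\ast)$, $f(Y_{t_3})$ is polynomially convex. By (ii), applied in $Y$, each $Y_{t_k}\cup E$ is $\OO(Y)$-convex.

The set $f(Y_{t_3})$ is a thickening of a complex of dimension at most $n$, and $\dim E\leq n$. By general position and Gromov's $h$-principle for totally real immersions \cite[Chapter 7]{CE}, $f$ extends to an embedding of $Y_{t_3}\cup E$, with invertible complex linear differential along $E$ in the prescribed homotopy class. By (iv), we may assume that $f(Y_{t_3}\cup E)$ is polynomially convex.

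Then $\Lambda=f(Y_{t_1}\cup E)$ is polynomially convex too. Indeed, outside $f(Y_{t_3})$ its hull lies in $f(E)$. By Rossi's local maximum modulus principle, the rest of its hull lies in the hull of $\Lambda\cap f(Y_{t_3})$, and that set is polynomially convex by $(\ast)$.

Use (iii) to approximate $f$ by a holomorphic embedding $\tilde f$ of a neighbourhood of $Y_{t_2}\cup E$. By (v), the hull of $f(Y_{t_1})\cup\tilde f(E)$ lies in the image of $\tilde f$. This hull contains $\tilde f(\Omega\cup E)$, which is therefore polynomially convex by $(\ast)$. To complete the inductive step, replace $\Omega$ by a small neighbourhood of $\Omega\cup E$ given by (ii), and use $(\ast)$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:milnor}]
Take $f$ and $\Omega$ as in Lemma \ref{th:runge}. Approximate $y\circ f^{-1}$ near $f(\Omega)$ by a polynomial $P$ with smooth zero set, and let $d$ be its degree. The zero set contains the image under $f$ of a holomorphic graph over $\Omega$. This copy of $\Omega$ is polynomially convex by $(\ast)$, so $\varphi|_\Omega$ extends to a Stein function on $P^{-1}(0)$. By (i), a rescaling of $M$ embeds symplectically in the intersection of $P^{-1}(0)$ with a large ball, with the standard symplectic form.

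Now let $h$ have an isolated singularity of multiplicity greater than $d$ at the origin. Set
\[
h_t(\mathbf z)=h(\mathbf z)+t^{d+1/2}P(\mathbf z/t).
\]
As $t\to0$, we have $h_t\to h$, and $t^{-d-1/2}h_t(t\mathbf z)\to P(\mathbf z)$ on compact sets. Fix a small $t$, and a regular value of $h_t$ very close to zero. By the first limit, the corresponding level set, inside a Milnor ball, is Liouville homotopic to the Milnor fibre of $h$; compare the discussion of adjacency in \cite{Keating}. By the second, it contains a Liouville subdomain homotopic to a rescaling of the above piece of $P^{-1}(0)$. Thus a rescaling of $M$ embeds in the Milnor fibre of $h$, and Theorem \ref{th:main} applies.
\end{proof}

\end{document}
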